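\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\at}{at}
\DeclareMathOperator{\rig}{rig}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\db}{\bar\partial}

\begin{document}

\title[Operators with scalar sum]{On von Neumann algebras generated by $n$ self-adjoint operators with scalar sum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Let $M$ be a von Neumann algebra with a faithful normal tracial state $\tau$. Suppose that $M$ is generated by a solution of the relation
\begin{equation}\label{sum}
a_1+\dots+a_n=\lambda 1,\qquad a_i=a_i^*,
\end{equation}
or of its multiplicative version
\begin{equation}\label{prod}
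u_1\cdots u_n=\lambda 1,\qquad u_i \text{ unitary},
\end{equation}
where $\lambda$ is a scalar. We ask what the distributions of the individual generators say about $M$.

The best studied case of (\ref{sum}) is that of projections. The set $\Sigma_n$ of possible $\lambda$ was found in \cite{KRS}. For $n\ge5$ it consists of countably many rational points and the segment $[\alpha_n,\beta_n]$ between the roots of $\lambda^2-n\lambda+n$. Shulman \cite{Sh} measured the complexity of this relation by the regularity of the algebras it generates. She proved that its universal $C^*$-algebra always has a trace, is not of type I at $\alpha_n$ and $\beta_n$, and, for large $n$, is not exact on most of the segment. She also asked which $\lambda$ occur in the hyperfinite $\mathrm{II}_1$ factor $\mathcal R$. Ozawa \cite[Appendix]{MR} realized the interior points there and left the two ends open. The same questions arise for arbitrary spectra and for locally scalar representations of graphs \cite{KR}. A standard way to derive amenability from relations is to bound the growth of the algebra \cite{KV}. This works for four projections and breaks down for five (see the discussion in \cite{GYZ}).

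For matrices the complexity is governed by one number. If $a$ is a normal element with distribution $\mu$, put $\at(a)=\sum_t\mu(\{t\})^2$, and for a tuple put
$$\rig(a_1,\dots,a_n)=2-n+\sum_{i=1}^n\at(a_i).$$
An irreducible solution of (\ref{sum}) or (\ref{prod}) in $N\times N$ matrices satisfies Scott's inequality $N^2\rig\le2$ \cite{Sc}. Equality defines the rigid tuples of Katz \cite{Katz}; see \cite{Be} for the unitary ones. For quivers the same role is played by the Tits form \cite{Kac,King}.

We prove that in continuous dimension the extremal value of this number forces amenability. Namely, \emph{if a solution of (\ref{sum}) or (\ref{prod}) generates a diffuse algebra $M$, then $\rig\le0$, and if $\rig=0$, then $M$ is hyperfinite} (Theorems \ref{additive} and \ref{multiplicative}). The spectra are arbitrary, and no approximation by matrices is assumed. For example, if self-adjoint operators $a,b$ generate a $\mathrm{II}_1$ factor different from $\mathcal R$, then
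$$\at(a)+\at(b)+\at(a+b)<1,$$
and the same holds for $u,v,uv$ when $u,v$ are unitary generators. The additive theorem is proved for all quivers.

There are three applications. Every trace at $\alpha_n$ or $\beta_n$ generates a hyperfinite algebra, so all of $\Sigma_n$ occurs in $\mathcal R$. Every connected bipartite graph outside the Dynkin and extended Dynkin lists has a character with the same property as these end points. Finally, tuples of matrices that are rigid, or nearly rigid, cannot be quantum expanders.

The inequality $\rig\le0$ is a count of dimensions, and the content of the theorems is the case of equality. There a first $L^2$-cohomology space vanishes. Such vanishing gives upper bounds for free entropy dimension \cite{Jung}, but in general it is far from implying amenability. Our models are two commutative results: a generating graphing of cost one forces an aperiodic equivalence relation to be hyperfinite \cite{Le}, and a transient planar graph of bounded degree carries a nonconstant harmonic function of finite energy \cite{BS}.

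The proof runs as follows. If $M$ is not hyperfinite, it satisfies a Hardy inequality with some weight $c\ne0$. If also $\rig=0$, an operator of Cauchy--Riemann type can be inverted on Hilbert--Schmidt operators after multiplication by $c$. A nonlinear estimate for graph projections shows that this inverse is bounded in the trace norm. Hence traces can be taken, and this gives $\tau(c^2)=0$. The general inequalities are in Section 1. The main theorems and their applications are in Section 2.

\section{Inequalities for Hilbert--Schmidt operators}

Throughout, $M$ is finitely generated and acts on $H=L^2(M,\tau)$. We write $\Tr$ for the usual trace on $B(H)$, $\|\cdot\|_1$ and $\|\cdot\|_2$ for the Schatten norms, and $S_2$ for the Hilbert--Schmidt class. Let $Z_0$ be the projection onto the vector $1\in H$, so that $\Tr(yZ_0)=\tau(y)$ for $y\in M$.

By a {\it module} we mean a Hilbert space with a normal action of $M'\bar\otimes(M')^{op}$, and $\dim$ is its von Neumann dimension. Left and right multiplications by $M'$ make $S_2$ a module of dimension $1$. Its endomorphism algebra is $M\bar\otimes M^{op}$, generated by the maps $T\mapsto yTy'$ with $y,y'\in M$, and $Z_0$ is a trace vector for this algebra. We use two simple facts.

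\begin{itemize}
\item[(A)] If $M$ is diffuse, that is, has no minimal projections, then $M'\cap S_2=0$. Otherwise $H$ would have a nonzero finite-dimensional $M$-invariant subspace.
\item[(B)] A linear functional on finite rank operators which is bounded for $\|\cdot\|_1$ and invariant under conjugation by the unitaries of $M'$ has the form $Z\mapsto\Tr(yZ)$ with $y\in M$.
\end{itemize}

\subsection{A Hardy inequality for non-hyperfinite algebras}

A {\it hypertrace} is an $M$-central state on $B(H)$ that extends $\tau$. By Connes's theorem \cite{Co}, $M$ is hyperfinite if and only if it has a hypertrace. That theorem also provides, in a non-hyperfinite factor, some finite set with spectral gap on $S_2$ (a non-amenability set, see \cite{DI}). Our generators are prescribed and need not have a gap, so we need a weighted statement.

\begin{theorem}\label{hardy}
Let $M$ be generated by unitaries $u_1,\dots,u_m$. If $M$ is not hyperfinite, there is a nonzero positive $c\in M$ such that
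$$\|cT\|_2^2\le\sum_j\|[u_j,T]\|_2^2,\qquad T\in S_2.$$
The same is true when the generators are self-adjoint contractions.
\end{theorem}

{\bf Proof.} The second assertion follows from the first, since $\|[e^{iy},T]\|_2\le\|[y,T]\|_2$ for self-adjoint $y$.

Call a finite tuple $\xi=(T_1,\dots,T_l)$ in $S_2$ {\it bounded} if there is $h_\xi\in M_+$ with $\langle y\xi,\xi\rangle=\tau(yh_\xi)$ for all $y\in M$. Put $\mathcal E(\xi)=\sum_j\|u_j\xi u_j^*-\xi\|^2$. Both $h_\xi$ and $\mathcal E(\xi)$ are additive under concatenation of tuples. Choose a minimizing sequence $\xi_k$ for
$$\Phi(\xi)=\tau\big((1+h_\xi)^{-1}\big)+\mathcal E(\xi)$$
on bounded tuples of all lengths, with $\Phi(\xi_k)\le\Phi(0)=1$. Put $r_k=(1+h_{\xi_k})^{-1}$. Passing to a subsequence, assume that $r_k^2$ converges weakly to some $b\ge0$.

Let $T\in S_2$ be bounded and $t>0$. Append $\sqrt t\,T$ to $\xi_k$. Since $(1+x)^{-1}\le1-x+x^2$ for $x\ge0$, we get
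$$\inf\Phi\le\Phi(\xi_k)-t\tau(r_k^2h_T)+t^2\|h_T\|^2+t\mathcal E(T).$$
Letting $k\to\infty$ and then $t\to0$ gives $\tau(bh_T)\le\mathcal E(T)$. Bounded $T$ are dense, because they include the span of $MZ_0M$. Thus $c=b^{1/2}$ satisfies the inequality, and it remains to show that $b\ne0$.

Suppose that $b=0$. Then $h_{\xi_k}\to\infty$ in measure. Choose $\varepsilon_k\to0$ so slowly that $\tau(\min(\varepsilon_k^2h_{\xi_k},1))\to1$. The tuples of a given length with $h_\xi\le1$ form a closed convex set, invariant under $\xi\mapsto u_j\xi u_j^*$. The nearest point projection $\pi$ onto this set is equivariant and $1$-Lipschitz, so it does not increase $\mathcal E$.

For bounded $\xi$ we have $\pi(\xi)=\eta$, where $\eta=\max(1,h_\xi^{1/2})^{-1}\xi$. Indeed, $\xi-\eta=g\eta$ with $g=(h_\xi^{1/2}-1)_+$, and the Cauchy--Schwarz inequality gives $\operatorname{Re}\langle g\eta,\eta'\rangle\le\tau(g)=\langle g\eta,\eta\rangle$ whenever $h_{\eta'}\le1$. Hence $\eta_k=\pi(\varepsilon_k\xi_k)$ satisfies
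$$h_{\eta_k}\le1,\qquad\tau(h_{\eta_k})\to1,\qquad\mathcal E(\eta_k)\le\varepsilon_k^2.$$
A limit point of the functionals $y\mapsto\langle y\eta_k,\eta_k\rangle$ on $B(H)$ is a state which extends $\tau$ and is invariant under all $\Ad u_j$. Its centralizer in $M$ is a $*$-subalgebra, closed in $M$ for the norm of $L^2(M,\tau)$, so it equals $M$. We have found a hypertrace, which is a contradiction. \qed

\subsection{Graphs of operators of finite rank}

For an operator $T$ of finite rank let $G_T$ be the projection onto its graph $\{(\xi,T\xi)\}$. Then
$$\tilde G_T:=G_T-G_0=\begin{pmatrix}-T^*T(1+T^*T)^{-1}&(1+T^*T)^{-1}T^*\\ T(1+T^*T)^{-1}&TT^*(1+TT^*)^{-1}\end{pmatrix}$$
has finite rank and trace zero. When an operator $x$ multiplies such a matrix, it stands for $x\oplus x$. For a compact operator $Z$ with singular values $s_k(Z)$ put
$$\nu(Z)=\sum_k\min(s_k(Z)^2,1).$$
Direct integration and Mirsky's inequality $\sum_k(s_k(Z')-s_k(Z))^2\le\|Z'-Z\|_2^2$ give
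\begin{equation}\label{nu}
\int_0^\infty\nu(Z/s)\,ds=2\|Z\|_1,\qquad \nu(Z')\le2\nu(Z)+2\|Z'-Z\|_2^2.
\end{equation}

The next lemma is the usual slope computation for the moment map of a quiver (compare \cite{King}), applied to a graph.

\begin{lemma}\label{graph}
a) Let $x:H_1\to H_2$ be a contraction, and let $S$ and $T$ be finite rank operators on $H_1$ and $H_2$. Then
$$\|G_Tx-xG_S\|_2^2\le\Tr(xx^*\tilde G_T)-\Tr(x^*x\tilde G_S)+2\nu(xS-Tx).$$

b) If $E$ is a projection on $H_2$, then
$$\tfrac12\|[E,G_T]\|_2^2\le\Tr(E\tilde G_T)+2\nu\big((1-E)TE\big).$$
\end{lemma}

{\bf Proof.} a) The operators $A=(1-G_T)xG_S$ and $B=G_Tx(1-G_S)$ have finite rank and are orthogonal. Moreover
$$B-A=G_Tx-xG_S=\tilde G_Tx-x\tilde G_S.$$
Since $\Tr(x^*A)=\|A\|_2^2$ and $\Tr(x^*B)=\|B\|_2^2$, we obtain
$$\|B-A\|_2^2=\Tr(xx^*\tilde G_T)-\Tr(x^*x\tilde G_S)+2\|A\|_2^2.$$
The columns $\binom{1}{S}(1+S^*S)^{-1/2}$ and $\binom{-T^*}{1}(1+TT^*)^{-1/2}$ are isometries onto the ranges of $G_S$ and $1-G_T$. So $A$ has the same nonzero singular values as
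$$(1+TT^*)^{-1/2}(xS-Tx)(1+S^*S)^{-1/2}.$$
As also $\|A\|\le1$, it follows that $\|A\|_2^2\le\nu(xS-Tx)$.

b) Apply a) to the inclusion $x:EH_2\to H_2$ and to $S=x^*Tx$. Here $\Tr(x^*x\tilde G_S)=0$, and $\|G_Tx-xG_S\|_2\ge\|(1-E)G_TE\|_2$. \qed

\medskip

Fix a bounded positive operator $c$. For $T=v|T|$ of finite rank, let $P_s$ and $Q_s$ be the spectral projections of $|T^*|$ and $|T|$ for $(s,\infty)$. Put
$$m_T(s)=\|cP_s\|_2^2+\|cQ_s\|_2^2,\qquad T^{(\varepsilon)}=v(|T|-\varepsilon)_+.$$

\begin{lemma}\label{levels}
For $s,\varepsilon>0$ we have

a) $m_T(s)\le4\|c\tilde G_{T/s}\|_2^2$ and $m_T(s)\le s^{-2}(\|cT\|_2^2+\|Tc\|_2^2)$;

b) $\|T-T^{(\varepsilon)}\|\le\varepsilon$ and $\|cT^{(\varepsilon)}c\|_1\le\frac12\int_\varepsilon^\infty m_T(s)\,ds$.
\end{lemma}

{\bf Proof.} The squares of the diagonal entries of $\tilde G_{T/s}$ dominate $Q_s/4$ and $P_s/4$. Also $T^*T\ge s^2Q_s$ and $TT^*\ge s^2P_s$. This gives a). For b), write $T^{(\varepsilon)}=\int_\varepsilon^\infty P_svQ_s\,ds$ and use $\|cP_svQ_sc\|_1\le\|cP_s\|_2\|Q_sc\|_2$. \qed

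\section{Von Neumann algebras of relations (\ref{sum}) and (\ref{prod})}

\subsection{Sums of self-adjoint operators and representations of quivers}

We treat a relation that contains both (\ref{sum}) and the moment map equation of any quiver. Take a finite quiver with vertices $v\in V$ and arrows $j\in J$, where $j$ goes from $j_-$ to $j_+$. Take also a finite set $I$, disjoint from $J$, with a map $i\mapsto v(i)\in V$. The generators are orthogonal projections $e_v$ with sum $1$, elements $x_j\in e_{j_+}Me_{j_-}$, and self-adjoint elements $a_i\in e_{v(i)}Me_{v(i)}$. The relation is
\begin{equation}\label{quiver}
\sum_{j\in J}(x_jx_j^*-x_j^*x_j)+\sum_{i\in I}a_i=0.
\end{equation}
Put $d_v=\tau(e_v)$. Let $\mu_i$ be the distribution of $a_i$ in its corner, a measure of mass $d_{v(i)}$. Define
$$q=\sum_vd_v^2-\sum_jd_{j_-}d_{j_+}-\sum_i(\mu_i\times\mu_i)\{(s,t):s<t\}.$$
If each $a_i$ is a multiple of $e_{v(i)}$, this is the Tits form of the vector $d$. With one vertex and no arrows we get (\ref{sum}), after absorbing $\lambda$ in $a_1$, and then $q=\frac12\rig(a_1,\dots,a_n)$.

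\begin{theorem}\label{additive}
Let $M$ be diffuse and generated by a solution of (\ref{quiver}). Then $q\le0$. If $q=0$, then $M$ is hyperfinite.
\end{theorem}

{\bf Proof.} Replacing $x_j,a_i$ by $tx_j,t^2a_i$, we assume that all generators are contractions.

{\it Step 1. A linear operator.} For $r\in[-1,1]$ let $E_i(r)\le e_{v(i)}$ be the spectral projection of $a_i$, taken in its corner, for $(r,\infty)$. Then
\begin{equation}\label{layer}
\int_{-1}^1E_i(r)\,dr=a_i+e_{v(i)}.
\end{equation}
Let $\Omega=J\sqcup(I\times[-1,1])$, with counting measure on $J$ and Lebesgue measure on the segments. Define module maps $\iota_j,\iota_i:S_2\to L^2(\Omega,S_2)$ by
$$(\iota_jZ)(j)=e_{j_+}Ze_{j_-},\qquad(\iota_iZ)(i,r)=(e_{v(i)}-E_i(r))ZE_i(r),$$
all other values being zero. Let $\mathcal F$ be the closed span of their ranges.

The endomorphism $\iota_i^*\iota_i$ is the function $(t-s)_+$ of the left and right multiplications $s,t$ by $a_i$ on $e_{v(i)}S_2e_{v(i)}$, and is zero on the complement. Hence the closure of the range of $\iota_i$ has dimension $(\mu_i\times\mu_i)\{s<t\}$. So for $\mathcal D=\bigoplus_ve_vS_2e_v$ we have
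$$\dim\mathcal D-\dim\mathcal F=q.$$
Define a bounded module map $D:\mathcal D\to\mathcal F$ by
$$DT=\sum_j\iota_j[x_j,T]+\sum_i\iota_iT.$$

{\it Step 2. The basic estimate.} Let $T\in\mathcal D$ have finite rank. Add the inequalities of Lemma \ref{graph}\,a) for all $x_j$, with $S=T$, and the integrals over $r$ of those of Lemma \ref{graph}\,b) for all $E_i(r)$. Since $T$ commutes with $e_v$, we have $\Tr(e_v\tilde G_T)=0$. So the terms with traces cancel by (\ref{quiver}) and (\ref{layer}). Also $\|[a_i,G_T]\|_2^2\le2\int_{-1}^1\|[E_i(r),G_T]\|_2^2\,dr$. We conclude that
\begin{equation}\label{basic}
\sum_j\|[x_j,G_T]\|_2^2+\sum_i\|[a_i,G_T]\|_2^2\le8\int_\Omega\nu\big((DT)(\omega)\big)\,d\omega.
\end{equation}
Apply this to $tT$, divide by $t^2$ and let $t\to0$. We get
$$\sum_j\big(\|[x_j,T]\|_2^2+\|[x_j^*,T]\|_2^2\big)+2\sum_i\|[a_i,T]\|_2^2\le8\|DT\|^2,$$
and by continuity this holds on all of $\mathcal D$. Thus $\ker D\subset M'$, and $D$ is injective by (A). Therefore $q\le0$, and if $q=0$, the range of $D$ is dense in $\mathcal F$.

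{\it Step 3. A bound in the trace norm.} Suppose that $q=0$ and that $M$ is not hyperfinite. Take $c$ from Theorem \ref{hardy} for the generators $e_v$, $\operatorname{Re}x_j$, $\operatorname{Im}x_j$, $a_i$. Apply that theorem to the four entries of the self-adjoint operator $\tilde G_T$. With (\ref{basic}) this gives
\begin{equation}\label{weighted}
\|c\tilde G_T\|_2^2\le8\int_\Omega\nu\big((DT)(\omega)\big)\,d\omega
\end{equation}
for $T\in\mathcal D$ of finite rank. Linearizing as above, we find $\|cT\|_2^2\le8\|DT\|^2$. Since $D$ has dense range, the formula $R(DT)=cTc$ defines a bounded module map $R:\mathcal F\to S_2$. We claim that
\begin{equation}\label{tracenorm}
\|R\zeta\|_1\le64\,|\zeta|_1\quad(\zeta\in\mathcal F),\qquad\text{where }|\zeta|_1=\int_\Omega\|\zeta(\omega)\|_1\,d\omega.
\end{equation}
Choose $T_k\in\mathcal D$ of finite rank with $\|DT_k-\zeta\|\le1/k$. By Lemma \ref{levels}\,a), (\ref{weighted}) and (\ref{nu}),
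$$m_{T_k}(s)\le64\int_\Omega\nu(\zeta(\omega)/s)\,d\omega+\frac{64}{k^2s^2}.$$
Lemma \ref{levels}\,b) and (\ref{nu}) now give
$$\|cT_k^{(1/k)}c\|_1\le64\,|\zeta|_1+32/k.$$
The operators $cT_k^{(1/k)}c$ converge to $R\zeta$ in the operator norm, and the trace norm is lower semicontinuous. This proves (\ref{tracenorm}).

{\it Step 4. Taking traces.} By (\ref{tracenorm}) and (B), there are $y_j,y_i\in M$ with
$$\Tr R(\iota_jZ)=\Tr(y_jZ),\qquad\Tr R(\iota_iZ)=\Tr(y_iZ)$$
for all $Z$ of finite rank. Note that $y_i\in e_{v(i)}My_i\cap y_iMe_{v(i)}$, because $\iota_iZ$ depends only on $e_{v(i)}Ze_{v(i)}$; that is, $y_i=e_{v(i)}y_ie_{v(i)}$.

Let $p\le e_{v(i)}$ be the spectral projection of $a_i$ for an interval of length $\ell$. Then $\iota_i(pZp)(i,r)=0$ for $r$ outside the closure of this interval. So $\|py_ip\|\le64\ell$ by (\ref{tracenorm}). Partitioning $[-1,1]$ into such intervals gives $|\tau(y_i)|\le64\ell$. Since $\ell$ is arbitrary, $\tau(y_i)=0$.

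Finally take $T=\sum_ve_vZ_0e_v\in\mathcal D$. It satisfies $\Tr(yT)=\tau(y)$ for $y\in M$. Therefore
$$\tau(c^2)=\Tr R(DT)=\sum_j\tau(y_jx_j-x_jy_j)+\sum_i\tau(y_i)=0.$$
This contradicts $c\ne0$. \qed

\subsection{Products of unitary operators}

In (\ref{prod}) we absorb $\lambda$ in $u_1$, so that $u_1\cdots u_n=1$. Let $X$ be the complex plane with $n-1$ points removed, viewed as a sphere with $n$ punctures. Its fundamental group is generated by loops $\gamma_i$ around the punctures, subject to $\gamma_1\cdots\gamma_n=1$. Consider the flat bundle over $X$ with fibre $S_2$ and monodromy $\gamma_i\mapsto\Ad u_i$. Its flat charts differ by conjugations by unitaries of $M$. Hence products, adjoints, traces and the module structure do not depend on the chart.

All integrals over $X$ are taken with respect to area. We write $\partial=\partial/\partial z$ and $\db=\partial/\partial\bar z$, and $\mathcal F$ now denotes the module of square integrable sections. A {\it test section} is a smooth section with compact support which locally, in a flat chart, takes values in a finite-dimensional space of finite rank operators.

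Fix a smooth real radial function $\chi$, supported in the unit disc and equal to $1$ near $0$. For $w\in X$ and small $r>0$ put
$$g_{w,r}(z)=\frac{\chi((z-w)/r)}{\pi(z-w)}.$$
Then $\db g_{w,r}=\delta_w-\phi_{w,r}$, where $\phi_{w,r}$ is a smooth real function, radial about $w$, with integral $1$. An element $Z$ of the fibre at $w$ is extended to a parallel section near $w$. The following case of the Chern--Weil formula takes the place of Lemma \ref{graph}.

\begin{lemma}\label{chern}
Let $S$ be a test section, let $Z$ have rank one, and let $T=S+g_{w,r}Z$. Then the entries of $\tilde G_T$ extend over $w$ to test sections, and
$$\int_X\|\db G_T\|_2^2\le\pi+2\int_{X\setminus\{w\}}\|\db T\|_2^2.$$
\end{lemma}

{\bf Proof.} Let $\xi_0$ span $(\ker Z)^\perp$. Near $w$ the graph of $T(z)$ is spanned by the vectors $(\xi,S(z)\xi)$ with $\xi\in\ker Z$ and by $(z-w)(\xi_0,T(z)\xi_0)$. The last vector extends smoothly to $w$ with value $(0,Z\xi_0/\pi)$, which is independent of the others. So $G=G_T$ extends smoothly.

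We have $\db G=A+B$, where $A=(1-G)(\db G)G$ and $B=G(\db G)(1-G)$. Consequently
$$\|\db G\|_2^2=2\|A\|_2^2+\Tr\big(G[\db G,\partial G]\big).$$
Differentiating $(1-G)\binom1T=0$ gives $A\binom1T=(1-G)\binom0{\db T}$. Hence $\|A\|_2\le\|\db T\|_2$ away from $w$.

The integral of $\Tr(G[\db G,\partial G])$ does not change under compactly supported smooth homotopies, because the variation of $\Tr(G\,dG\wedge dG)$ is $d\Tr(G[\dot G,dG])$. The homotopy $tS+g_{w,r}Z$ reduces its computation to the case $S=0$. Then $G$ is given by the map $\|Z\|g_{w,r}$ from the sphere to $\mathbb{CP}^1$. This map has degree one, and the integral has absolute value $\pi$. \qed

\begin{theorem}\label{multiplicative}
Let $M$ be diffuse and generated by a solution of (\ref{prod}). Then $\rig(u_1,\dots,u_n)\le0$. If equality holds, then $M$ is hyperfinite.
\end{theorem}

{\bf Proof.} Points have zero capacity. So there are $f_k\in C_c^\infty(X)$, $0\le f_k\le1$, which are eventually equal to $1$ on each compact set and satisfy $\int|\nabla f_k|^2\to0$.

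{\it Step 1. Counting dimensions.} Let $\mathcal N\subset\mathcal F$ be the orthogonal complement of all $\db T$, where $T$ is a test section. We show that $\dim\mathcal N\le-\rig$.

Let $\mathcal B_i\subset S_2$ be the orthogonal complement of the fixed space of $\Ad u_i$. Its dimension is $1-\at(u_i)$. Let $\mathcal Z$ be the kernel of
$$\bigoplus_i\mathcal B_i\to S_2,\qquad(Y_i)\mapsto\sum_i\Ad(u_1\cdots u_{i-1})Y_i.$$
An operator orthogonal to the range of this map commutes with $u_1$, then with $u_2$, and so on. By (A) it is zero. Hence $\dim\mathcal Z=1-\rig$.

If $\zeta\in\mathcal N$, then $\zeta$ is antiholomorphic by Weyl's lemma. Given also $Y\in S_2$, let $F$ be the primitive of $\zeta\,d\bar z$ on the universal cover which equals $Y$ at the base point. The constants
$$Y_i=F(\gamma_iz)-u_iF(z)u_i^*$$
are the values of a cocycle, so $\sum_i\Ad(u_1\cdots u_{i-1})Y_i=0$. If $W\in S_2$ commutes with $u_i$, then $\langle Y_i,W\rangle$ is the period of a closed square integrable scalar form on a punctured disc. Such a period is zero. Thus $(\zeta,Y)\mapsto(Y_i)$ is a module map $\mathcal N\oplus S_2\to\mathcal Z$. It is bounded by the mean value property.

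This map is injective. Indeed, if all $Y_i=0$, then $F$ is a harmonic section on $X$ of finite energy. The function $\psi=(1+\|F\|_2^2)^{1/2}$ satisfies $|\nabla\psi|\le\|\nabla F\|_2$ and $\Delta\psi\ge\psi^{-3}\|\nabla F\|_2^2$. Since
$$\int f_k\,\Delta\psi=-\int\nabla f_k\cdot\nabla\psi\to0,$$
the section $F$ is parallel. Then $\zeta=0$, and $Y=0$ by (A). So $\dim\mathcal N+1\le1-\rig$. This proves the inequality, and shows that $\mathcal N=0$ when $\rig=0$.

{\it Step 2. Inverting $\db$.} Suppose that $\rig=0$ and that $M$ is not hyperfinite. Take $c$ from Theorem \ref{hardy}. Choose concentric discs $U\Subset U'\Subset X$ about the base point, and use the chart of the base point near $\overline{U'}$. Below, $C$ denotes constants that depend only on these choices.

Shrink $U'$, move it along $\gamma_i$, and expand it back. For a test section $T$ and $z\in U'$, the norm $\|[u_i,T(z)]\|_2$ is at most the integral of $\|\nabla T\|_2$ along the path of $z$. The Jacobians of this motion are bounded below. Integration by parts gives $\int\|\partial T\|_2^2=\int\|\db T\|_2^2$. So Theorem \ref{hardy}, applied to $T(z)$ and $T(z)^*$, yields
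\begin{equation}\label{surfacehardy}
\int_{U'}\big(\|cT\|_2^2+\|Tc\|_2^2\big)\le C\int_X\|\db T\|_2^2.
\end{equation}
As $\mathcal N=0$, the formulas $K(\db T)=(cT,Tc)|_{U'}$ and $R(\db T)=cTc|_{U'}$ extend to bounded module maps
$$K:\mathcal F\to L^2(U',S_2\oplus S_2),\qquad R:\mathcal F\to L^2(U',S_2).$$
If $\zeta$ vanishes on $U'$, then $K\zeta$ is holomorphic.

Put $X'=X\setminus\overline{U'}$. For $w\in X'$ we always take $r$ so small that the closed disc of radius $r$ about $w$ lies in $X'$. For $Z$ of finite rank, $(g_{w,r}-g_{w,r'})Z$ is a test section that vanishes on $U'$. Hence $K(\phi_{w,r}Z)$ and $R(\phi_{w,r}Z)$ do not depend on $r$. Put
$$\kappa(w,Z)=\|K(\phi_{w,r}Z)\|_{L^2(U)}.$$

{\it Step 3. The function $w\mapsto\kappa(w,Z_0)$ belongs to $L^2(X')$.} Let $r_0$ be the difference of the radii of $U'$ and $U$. For $z\in U$ let $L_z:\mathcal F\to S_2$ be either component of the map $\zeta\mapsto\int\phi_{z,r_0}K\zeta$. It is a module map of norm at most $C$. By the mean value property, $L_z(\phi_{w,r}Z)$ is the corresponding component of $K(\phi_{w,r}Z)(z)$.

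In any flat chart at $w$, the map $Z\mapsto L_z(\phi_{w,r}Z)$ is an endomorphism of $S_2$. Since $Z_0$ is a trace vector, its images under this endomorphism and under the adjoint have equal norms:
$$\|L_z(\phi_{w,r}Z_0)\|_2=\Big\|\int\phi_{w,r}\,L_z^*Z_0\Big\|_2.$$
The right side does not depend on the chart. As $r\to0$ it tends to $\|(L_z^*Z_0)(w)\|_2$ for almost all $w$. Since $\|L_z^*Z_0\|\le C$, we get
$$\int_{w\in X'}\|K(\phi_{w,r}Z_0)(z)\|^2\le C.$$
Integration over $z\in U$ proves the assertion.

{\it Step 4. A bound in the trace norm.} We claim that for $w\in X'$ and $Z$ of rank one,
\begin{equation}\label{surfacetrace}
\int_U\|R(\phi_{w,r}Z)\|_1\le C\kappa(w,Z).
\end{equation}
Choose test sections $S_k$ with $\|\db S_k-\phi_{w,r}Z\|\le1/k$, and put $T_k=S_k+g_{w,r}Z$. Then $T_k=S_k$ on $U'$, and $\int_{X\setminus\{w\}}\|\db T_k\|_2^2\le k^{-2}$. Apply Lemma \ref{chern} to $T_k/s$, and (\ref{surfacehardy}) to the entries of $\tilde G_{T_k/s}$. With the two inequalities of Lemma \ref{levels}\,a), this gives
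$$\int_Um_{T_k}(s)\le\min(C,\kappa_k^2/s^2)\qquad(s\ge1/k),$$
where $\kappa_k=\|K(\db S_k)\|_{L^2(U)}\to\kappa(w,Z)$. By Lemma \ref{levels}\,b),
$$\int_U\|cT_k^{(1/k)}c\|_1\le C\kappa_k.$$
Along a subsequence, $cT_k^{(1/k)}c$ tends to $R(\phi_{w,r}Z)$ in the operator norm almost everywhere on $U$. Fatou's lemma gives (\ref{surfacetrace}).

{\it Step 5. Taking traces.} For fixed $w$, the number $\kappa(w,Z)$ is at most a constant times $\|Z\|_2$, and the constant is locally uniform in $w$. By (\ref{surfacetrace}), the singular value decomposition and (B), there is in each flat chart an element $y_w\in M$ with
$$\int_U\Tr R(\phi_{w,r}Z)=\Tr(y_wZ)$$
for all $Z$ of finite rank. The number $\tau(y_w)$ does not depend on the chart, and $|\tau(y_w)|\le C\kappa(w,Z_0)$.

Let $k$ be so large that $f_k=1$ near $\overline{U'}$. Glue the local sections $f_kZ_0$ of the various flat charts by a partition of unity. We obtain a test section $S$ which equals $Z_0$ near $\overline{U'}$ and satisfies
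$$\Tr(yS(w))=f_k(w)\tau(y)\qquad(y\in M)$$
in every flat chart. For small $r$ the mollification $S_r=\int_w\phi_{w,r}S(w)$ is again a test section equal to $Z_0$ on $U'$, and $\db S_r=\int_w\phi_{w,r}\db S(w)$. Apply $R$, integrate over $U$ and take the trace. The interchange of trace and integral is justified by (\ref{surfacetrace}). We obtain
$$\tau(c^2)\operatorname{area}(U)=\int_{w\in X'}\Tr\big(y_w\,\db S(w)\big)=\int_{w\in X'}\tau(y_w)\,\db f_k(w).$$
By Step 3 the right side tends to zero as $k\to\infty$. This contradicts $c\ne0$. \qed

\subsection{Projections with scalar sum and locally scalar representations}

As in \cite{Sh}, $\Sigma_n(A)$ denotes the set of $\lambda$ such that $\lambda1$ is a sum of $n$ projections of $A$.

\begin{cor}\label{projections}
Let projections $p_1,\dots,p_n$ with sum $\lambda1$ generate $M$.

a) If $M$ is diffuse, then $\sum_i\tau(p_i)^2\le\lambda-1$, and equality implies that $M$ is hyperfinite.

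b) If $n\ge5$ and $\lambda\in\{\alpha_n,\beta_n\}$, then $M$ is hyperfinite and all $\tau(p_i)=\lambda/n$.

Consequently $\Sigma_n(A)=\Sigma_n$ for every $\mathrm{II}_1$ factor $A$.
\end{cor}

{\bf Proof.} Here $q=1-\sum_i\tau(p_i)(1-\tau(p_i))=1-\lambda+\sum_i\tau(p_i)^2$, so a) follows from Theorem \ref{additive}. In b) the number $\lambda$ is irrational. Hence $M$ has no matrix summand and is diffuse. Since $\sum_i\tau(p_i)^2\ge\lambda^2/n=\lambda-1$, equality holds here and in a).

For the last assertion it suffices to take $A=\mathcal R$. Rational points of $\Sigma_n$ are realized by matrices \cite{KRS}, and the interior points of $[\alpha_n,\beta_n]$ are realized in $\mathcal R$ \cite[Theorem A.1]{MR}. At the end points a tracial solution exists by \cite{Sh}. It is hyperfinite by b), so it embeds unitally in $\mathcal R$. \qed

\medskip

Now let $\Gamma$ be a finite connected bipartite graph, possibly with multiple edges. Orient all edges from one class $V_0$ of vertices to the other class $V_1$. A {\it locally scalar representation} with character $(\theta_v)$ \cite{KR} is a family $e_v,x_j$ as in (\ref{quiver}) such that
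$$\sum_{j_-=v}x_j^*x_j=\theta_ve_v\quad(v\in V_0),\qquad\sum_{j_+=v}x_jx_j^*=\theta_ve_v\quad(v\in V_1).$$
This is a case of (\ref{quiver}), with $q=q(d)$ the Tits form.

Let $\delta$ be the largest eigenvalue of the adjacency matrix, and let $(w_v)$ be a positive eigenvector. Write $\theta(\alpha,\beta)$ for the character equal to $\alpha w_v$ on $V_0$ and to $\beta w_v$ on $V_1$. If $\Gamma$ is neither Dynkin nor extended Dynkin, then $\delta=\rho+\rho^{-1}$ with $\rho>1$. For the star with $n$ leaves, taken as $V_0$, the character $\theta(1,\rho)$ corresponds to $\beta_n$.

\begin{theorem}\label{graphs}
Let $\Gamma$ be neither Dynkin nor extended Dynkin. Then $\theta(1,\rho)$ has a locally scalar representation in a tracial von Neumann algebra, and every such representation generates a hyperfinite algebra of type $\mathrm{II}_1$.
\end{theorem}

{\bf Proof.} We recall the reflection functors of \cite{KR}. Take a representation with character $\theta(\alpha,\beta)$, $\alpha>0$. For $v\in V_0$ the column $\theta_v^{-1/2}(x_j)_{j_-=v}$ is an isometry from $e_vH$ to $\bigoplus_{j_-=v}e_{j_+}H$. Replace $e_vH$ by the orthogonal complement of its range, and let $x_j'$ be $\theta_v^{1/2}$ times the $j$th coordinate map on this complement. Then $x_j'x_j'^*=\theta_ve_{j_+}-x_jx_j^*$.

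The result is a representation with character $\theta(\alpha,\delta\alpha-\beta)$ in a corner of a matrix algebra over $M$. We keep the unnormalized trace $\Tr\otimes\tau$. The dimensions change by $d_v\mapsto\sum_{j_-=v}d_{j_+}-d_v$ for $v\in V_0$, which preserves $q(d)$. There is a symmetric functor for $V_1$.

Start with the one-dimensional representation at a vertex of $V_1$, which has character $\theta(1,0)$, and reflect alternately at $V_0$ and $V_1$. We get nonzero finite-dimensional representations. The ratio of the larger parameter to the smaller starts at $\delta$ and changes by $t\mapsto\delta-1/t$, so it tends to $\rho$. After rescaling, a tracial ultraproduct along every second step has character $\theta(1,\rho)$.

Now take any tracial representation with this character, and put $D_l=\sum_{v\in V_l}w_vd_v$. Taking traces gives $D_0=\rho D_1$. Reflection at $V_0$ produces the character $\theta(1,\rho^{-1})$ and replaces $(\rho D_1,D_1)$ by $(\rho^{-1}D_1,D_1)$. Up to rescaling, this is the same situation with $V_0$ and $V_1$ interchanged. Repeating, we obtain nonzero dimension vectors which tend to $0$ and have the same value of $q$.

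Hence $q=0$. The same argument excludes finite-dimensional representations, whose dimension vectors are integral. So the algebra is of type $\mathrm{II}_1$, and Theorem \ref{additive} applies. \qed

\subsection{Rigid tuples of matrices}

Call $N\times N$ matrices $A_1,\dots,A_n$ an {\it $\varepsilon$-expander} if $\sum_i\|[A_i,T]\|_2^2\ge\varepsilon\|T\|_2^2$ for all $T$ of trace zero. Let $Z(A)$ be the commutant of $A$ in $M_N(\mathbb C)$, so that $\at(A)=\dim Z(A)/N^2$ for normal $A$. Reineke \cite{Re} showed that preprojective representations of a quiver do not form expanders in a linear algebraic sense. The next result concerns the spectral notion and covers all tuples with $o(N^2)$ moduli.

\begin{cor}\label{expanders}
For every $n$ and $\varepsilon>0$ there are $\eta>0$ and $N_0$ with the following property. Let $N\ge N_0$, and let $A_1,\dots,A_n$ be an $\varepsilon$-expander that consists of Hermitian contractions with scalar sum, or of unitaries with scalar product. Then
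$$\sum_i\dim Z(A_i)\le(n-2-\eta)N^2.$$
\end{cor}

{\bf Proof.} Otherwise there is a sequence of such tuples with $N\to\infty$ and $\liminf\rig\ge0$. Let $a_1,\dots,a_n$ be their classes in a tracial ultraproduct, and let $M$ be the algebra they generate. The number $\at(a)$ is the mass of the diagonal for $\mu\times\mu$, so it is upper semicontinuous in $\mu$. Hence $\rig(a_1,\dots,a_n)\ge0$.

The distribution of $\sum_i|A_i\otimes1-1\otimes A_i^{op}|^2$ gives mass $N^{-2}$ to $[0,\varepsilon)$. These distributions converge to that of the corresponding element of $M\bar\otimes M^{op}$. So $\sum_i\|[a_i,T]\|_2^2\ge\varepsilon\|T\|_2^2$ on $S_2$. By \cite{Co}, a nonzero hyperfinite summand of $M$ would give almost central unit vectors in $S_2$. Thus $M$ is diffuse and not hyperfinite. This contradicts Theorem \ref{additive} or Theorem \ref{multiplicative}. \qed

\subsection{Concluding remarks}

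1) Sharpness.

\noindent The condition $\rig=0$ cannot be weakened to $\rig>-\varepsilon$. Let $p$ be a projection of trace $t\in(0,1)$, free from a self-adjoint element $a$ without eigenvalues. The tuple $(p,-p,a,-a)$ has sum zero and $\rig=-4t(1-t)$. It generates an interpolated free group factor \cite{Dy}. The same example works for (\ref{prod}), with a symmetry and a Haar unitary.

\medskip

2) Uniqueness and a converse.

\noindent An irreducible rigid tuple of matrices is determined by its spectra up to conjugacy. Our theorems identify the algebra, and do not prove uniqueness of the tuple. They also give no converse.

\begin{question}
Let a solution of (\ref{sum}) or (\ref{prod}) generate a $\mathrm{II}_1$ factor. If $\rig=0$, do the distributions of the generators (and $\lambda$) determine it among such solutions? If $\rig<0$, is there a non-hyperfinite solution with the same data?
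\end{question}

\medskip

3) Infinite factors.

\noindent The trace is used both in the count of dimensions and in the final step of each proof. The results therefore say nothing about infinite factor representations, and they do not by themselves imply nuclearity of the universal $C^*$-algebras.

\end{document}
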